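\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{defi}{Definition}[section]

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\cl}{\mathcal{L}}
\newcommand{\cn}{\mathcal{N}}
\newcommand{\co}{\mathcal{O}}
\newcommand{\cc}{\mathcal{C}}
\newcommand{\tO}{\widetilde{O}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title{K3 surfaces with an even set in every Picard number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, for every Picard number and in every characteristic, which projective K3 surfaces carry an even set of eight disjoint rational curves. The answer consists of inequalities for the Witt indices of the N\'eron--Severi lattice modulo primes. Over $\C$ we classify and count the even sets of a given surface up to automorphisms, and we find all its K3 double covers. In particular every complex projective K3 surface of Picard number at least $15$ has an even set, and every one of Picard number at least $17$ has a Nikulin involution. Both bounds are sharp. The classification extends to cyclic covers of degree three, five and seven.
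\end{abstract}

\keywords{K3 surfaces, even sets of curves, Nikulin involutions, lattices}
\maketitle

\section{Introduction}

A collection of disjoint smooth rational curves on a K3 surface $X$ is called an \emph{even set} when its sum is twice a class of $\Pic(X)$. Over $\C$ such a collection is the branch locus of a double cover, and one would like to know which surfaces carry one, and in how many ways. Nikulin proves in \cite{N1} that a non-empty even set on a complex K3 surface has eight or sixteen members. Sixteen curves occur exactly on Kummer surfaces, and the Kummer structures on a given surface are counted in \cite{HLOY}. Eight curves occur exactly on the resolved quotients of K3 surfaces by Nikulin (that is, symplectic) involutions. In this paper an even set always has eight curves.

In \cite{GS1} Garbagnati and Sarti classify the surfaces with an even set under the assumption that the Picard number $\rho$ is nine. They show that $NS(X)$ is either $\cl_{2d}=\langle 2d\rangle\oplus N$, where $N$ is the Nikulin lattice, or, for even $d$, a uniquely determined overlattice $\cl'_{2d}$ of index two. For larger $\rho$ an even set exists if and only if $N$ embeds primitively in $NS(X)$ (\cite{GS1}, \cite[Theorem 5.2]{G1}), but this does not say which lattices contain $N$, or how often. In \cite{N4} Nikulin describes a double cover between K3 surfaces by a subgroup of a discriminant group (cf.\ \cite[Section 2]{Me}), and Mehran \cite{Me} uses this to find the K3 double covers of Kummer surfaces. Special families with $\rho\geq10$ are studied in \cite{CM} and \cite{G2}, and characteristic two in \cite{KKS}.

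Here we remove the assumption on the Picard number. For a possibly degenerate quadratic space $E$ over $\F_p$, let $w(E)$ be the largest number of mutually orthogonal hyperbolic planes in $E$. For an even lattice $S$ put $w_p(S)=w(S/pS)$, the form being $x^2/2$. Let
$$R(S)=\{x\in S^\vee/S:\ 2x=0,\ x^2\in\Z\},$$
a quadratic space over $\F_2$ with the form $x^2 \bmod 2$. Our first result is the following.

\smallskip
{\bf Proposition \ref{existence}.} {\it Let $X$ be a projective K3 surface over an algebraically closed field, and put $S=NS(X)$, $R=R(S)$. Then $X$ has an even set if and only if $\rho\geq9$ and
$$w_p(S)\geq4\ \text{ for all odd primes } p,\qquad w_2(S)\geq\max\{1,\ 7-\dim R,\ 4-w(R)\}.$$}

Only the primes dividing $2\det S$ have to be tested. Over $\C$ the conditions always hold for $\rho\geq15$ (Corollary \ref{large}).

The second result describes all the even sets of a complex surface. Let $T$ be the transcendental lattice, so that $R=R(T)$. For $V\subset R$ let $T_V\subset T^\vee$ be the preimage of $V$. Following the idea of \cite{N4}, we attach to an even set a subspace $V\subset R$, its \emph{type}. Let $\Aut^\pm(X)$ be the group of automorphisms acting on $T$ by $\pm1$. It is all of $\Aut(X)$ if $\pm1$ are the only Hodge isometries of $T$, for instance if $\rho$ is odd.

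\smallskip
{\bf Proposition \ref{main}.} {\it Let $X$ be a complex projective K3 surface with $\rho\geq9$ and $w_p(S)\geq4$ for all odd $p$.

(1) A subspace $V\subset R$ is the type of an even set if and only if
$$7-w_2(S)\leq\dim V\leq3+w(V).$$

(2) The even sets of type $V$ form exactly $e(V)$ orbits under $\Aut^\pm(X)$, where $e(V)$ is given by Proposition \ref{count}.

(3) The double cover defined by an even set of type $V$ is the unique K3 surface whose transcendental lattice is Hodge isometric to $T_V(2)$.}
\smallskip

The number $e(V)$ is an explicit power of two if $\rho\neq10$, it is expressed by a class group if $\rho=10$, and it is $1$ if $\rho\geq16$. We also describe the orbits under the whole of $\Aut(X)$. For these our answer falls short of a closed formula when $\rho=10$ and $T$ has Hodge isometries other than $\pm1$.

The count adds information even in the case treated in \cite{GS1}. For example, a surface with $NS(X)=\cl_4$, which is a quartic with an even set of eight nodes, has exactly $36$ even sets up to automorphisms.

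Section \ref{sets} translates even sets into embeddings of $T$ in $U^3\oplus N$. Section \ref{lattices} classifies the primitive embeddings in a lattice of prime level. It combines a version of Witt's theorem (compare \cite{Fi}) with the spinor norm method that Miranda and Morrison \cite{MM} use for unimodular lattices. Section \ref{results} contains the main results and their counterpart for Nikulin involutions. In Section \ref{cases} we evaluate the count in several cases, and in Section \ref{odd} we treat covers of odd prime degree.

\section{Even sets of rational curves and the Nikulin lattice}\label{sets}

All K3 surfaces are projective, and complex unless we say otherwise. Lattices are non-degenerate. For an even lattice $L$ we put $q(x)=x^2/2$, $L_p=L\otimes\Z_p$ and $A_L=L^\vee/L$. We write $\tO(L)$ for the kernel of $O(L)\to O(A_L)$. The hyperbolic plane is denoted by $U$ over $\Z$ and by $H$ over $\F_p$. A \emph{root} is a class of square $-2$, and $W$ is the group generated by the reflections in the roots of $S=NS(X)$.

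\begin{defi}
The {\rm Nikulin lattice} $N$ is obtained from eight orthogonal roots $N_1,\dots,N_8$ by adjoining $\hat N=\frac12\sum N_i$.
\end{defi}

The following facts will be used.
\begin{itemize}
\item[(F1)] \cite[Theorem 1.14.2]{N3} Let $L$ be even and indefinite. Assume that for each odd $p$ the $p$-part of $A_L$ has length at most $\rk L-2$. Assume that the $2$-part has length less than $\rk L$ or has the discriminant form of $U(2)$ as a summand. Then $L$ is unique in its genus and $O(L)\to O(A_L)$ is onto.
\item[(F2)] \cite[Chapters 7, 8]{Hu} In any characteristic, a class in the positive cone is $W$-conjugate to exactly one nef class. Over $\C$, a Hodge isometry $H^2(X,\Z)\to H^2(X',\Z)$ is induced by an isomorphism after composing it with a sign and an element of $W$.
\item[(F3)] \cite{N1}, \cite[Section 1]{vGS} The double cover of $X$ branched on an even set is the blow up of a K3 surface $Y$ at the fixed points of a Nikulin involution $\iota$. Every rational map of degree two between K3 surfaces arises in this way. If $M\subset H^2(X,\Z)$ is the orthogonal complement of the eight curves, the pull back is a Hodge isometry
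$$M^\vee(2)\simeq H^2(Y,\Z)^\iota\simeq U^3\oplus E_8(-2),$$
and the complement of this lattice in $H^2(Y,\Z)$ is $E_8(-2)$.
\item[(F4)] The roots of $N$ are the $\pm N_i$. For odd $p$ we have $N/pN\simeq H^4$, since $\det N=2^6$. The space $N/2N^\vee$ has basis $N_1,\hat N$ and is isometric to $H$. The group $A_N$ consists of the even subsets $I\subset\{1,\dots,8\}$ modulo complement, with $2q=|I|/2\bmod2$. This form has $36$ zeros, so $A_N\simeq H^3$. The symmetric group acts faithfully on it and $|O_6^+(\F_2)|=8!$, so $O(N)\to O(A_N)$ is onto.
\end{itemize}

For an even set $\cn$ let $P(\cn)\subset S$ be the smallest primitive sublattice containing its curves. The use of longest elements in the next proof is borrowed from \cite{Ho}.

\begin{lemma}\label{weyl}
In any characteristic, $\cn\mapsto P(\cn)$ induces a bijection from the even sets of $X$ to the $W$-orbits of primitive sublattices of $S$ isometric to $N$.
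\end{lemma}
\begin{proof}
Let $\cn=\{N_1,\dots,N_8\}$. If the even lattice $P(\cn)$ were larger than $N$, it would contain a half sum $\delta$ of four of the curves. Then $\delta$ is a root of positive degree, so it is effective. It has intersection $-1$ with each of the four curves, so it contains them all. Hence $\delta-2\delta$ is effective, which is absurd. So $P(\cn)\simeq N$.

Let $P\simeq N$ be primitive in $S$. Choose $x\in P^\perp$ in the positive cone, orthogonal to no root outside $P$. After applying an element of $W$, the class $x$ is nef. Up to sign each root of $P$ is effective, and its components are $(-2)$-curves orthogonal to $x$, so they lie in $P$. By (F4) the roots of $P$ are therefore, up to sign, eight disjoint curves, and these form an even set.

Finally suppose that $P:=P(\cn)=gP(\cn')$ with $g\in W$. Let $A$ be ample. Its projection to $P^\perp$ is $A$ plus a positive combination of the $N_i$. So a positive integral multiple $x$ of this projection is big and nef, and the only curves orthogonal to $x$ are those of $\cn$. Define $x'$ in the same way for $\cn'$. Among the images of $gx'$ under the stabilizer of $P$ in $W$, choose $y$ with $A\cdot y$ minimal. We claim that $y$ is nef.

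If not, $y\cdot C<0$ for some $(-2)$-curve $C\notin\cn$. As $x\cdot C>0$, some point of the segment from $x$ to $y$ is orthogonal to $C$. So $P+\Z C$ is negative definite. The projection $\bar C=C+\frac12\sum(C\cdot N_i)N_i$ of $C$ to $P^\perp$ then has negative square, which means that $\sum(C\cdot N_i)^2<4$. Moreover $\sum C\cdot N_i$ is even. Hence the component of $C$ in the dual graph of $\cn\cup\{C\}$ is $A_1$, or $A_3$ with $C$ in the middle.

The longest element of the Weyl group of this component sends $C$ to $-C$ and permutes the $\pm N_i$. So it preserves $P$ and acts on $P^\perp$ as the reflection in $\bar C$. It sends $y$ to $y-c\bar C$ with $c>0$. Since $A\cdot\bar C>0$, this contradicts the choice of $y$.

So $y$ is nef, and $y=x'$ by (F2). The curves of $\cn$ are then orthogonal to $x'$, and $\cn=\cn'$.
\end{proof}

For $n\geq3$ put $\Lambda_n=U^n\oplus E_8(-1)^2$ and $M_n=U^n\oplus N$.

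\begin{lemma}\label{complement}
Let $S\subset\Lambda_n$ be a primitive sublattice of signature $(1,\rho-1)$ and let $T=S^\perp$. If $P\simeq N$ is primitive in $S$, its complement in $\Lambda_n$ is isometric to $M_n$. Every primitive embedding $f:T\to M_n$ is of the form $T\subset P^\perp\simeq M_n$ for such a $P$.
\end{lemma}
\begin{proof}
The discriminant form of $N$ equals its opposite. So $P^\perp$ is in the genus of $M_n$, and (F1) applies.

Given $f$, glue $M_n$ and $N$ to a copy of $\Lambda_n$, and let $S^\circ$ be the complement of $f(T)$ in it. The lattice $S^\circ$ is in the genus of $S$ and contains $N$ primitively. By (F4), $S^\circ/pS^\circ$ contains $H$ for every $p$, so $A_{S^\circ}$ has length at most $\rho-2$. By (F1) some isometry $S\to S^\circ$ glues with $f$ to an isometry $g$ of $\Lambda_n$. Take $P=g^{-1}(N)$.
\end{proof}

\begin{prop}\label{torelli}
(1) Let $\cn$, $\cn'$ be even sets on $X$, $X'$, and let $\varphi:P(\cn)^\perp\to P(\cn')^\perp$ be a Hodge isometry between their complements in cohomology. Then there is an isomorphism $X\to X'$ which maps $\cn$ to $\cn'$ and induces $\pm\varphi$ on $T$.

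(2) The even sets of $X$ modulo $\Aut^\pm(X)$ correspond bijectively to the primitive embeddings $T\to M_3$ modulo $O(M_3)$. The even sets modulo $\Aut(X)$ correspond to these embeddings modulo $O(M_3)$ and the Hodge isometries of $T$.
\end{prop}
\begin{proof}
By (F4), $\varphi$ extends to a Hodge isometry of the cohomology lattices. By (F2) there is an isomorphism $\alpha$ inducing $\pm\varphi$ on $T$ such that $P(\alpha\cn)$ is $W$-conjugate to $P(\cn')$. Lemma \ref{weyl} gives $\alpha\cn=\cn'$.

In (2) we send $\cn$ to $T\subset P(\cn)^\perp\simeq M_3$. This is well defined on orbits because $-1\in O(M_3)$, and it is injective on orbits by (1). It is surjective by Lemmas \ref{complement} and \ref{weyl}, since $W$ acts trivially on $T$.
\end{proof}

\section{Primitive embeddings in lattices of prime level}\label{lattices}

An \emph{embedding} of quadratic spaces over $\F_p$ is an injective linear map preserving the forms. By Witt's theorem, which holds also for $p=2$, two embeddings in a space with non-degenerate bilinear form differ by an isometry of that space. Put $h(E)=\dim E-w(E)$.

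\begin{lemma}\label{finite}
A space $E$ embeds in $H^n$ if and only if $h(E)\leq n$. In that case $w(E^\perp)=n-h(E)$.
\end{lemma}
\begin{proof}
Write $E=H^w\oplus E_0$ with $w=w(E)$. On $E_0$ write $q(x)=\beta(x,x)$ with $\beta$ bilinear. Then $x\mapsto(x,\beta(x,\cdot))$ embeds $E_0$ in $H^{\dim E_0}$, so $E$ embeds in $H^{h(E)}$.

Conversely, if $E\subset H^n$ then $E_0\subset H^{n-w}$. As $E_0$ contains no hyperbolic plane, the zeros of $q$ on $E_0$ are orthogonal to $E_0$ and form a subspace $Z$. The anisotropic subspace $E_0/Z$ of $Z^\perp/Z\simeq H^{n-w-\dim Z}$ meets a maximal totally singular subspace trivially. Hence $\dim E_0\leq n-w$, that is, $h(E)\leq n$.

Finally, $E^\perp$ contains $H^k$ exactly when $E$ embeds in $H^{n-k}$.
\end{proof}

\begin{defi}
A {\rm pair} over $\Z_p$ consists of two $\Z_p$-lattices $L,L'$ in the same quadratic space with $pL'\subset L\subset L'\subset L^\vee$, $q(L)\subset\Z_p$ and $pq(L')\subset\Z_p$. Its {\rm residue spaces} are $(L/pL',q)$ and $(L'/L,pq)$. An {\rm embedding} $(L,L')\to(M,M')$ is an isometric linear map $f$ of the ambient spaces with $f^{-1}(M)=L$ and $f^{-1}(M')=L'$.
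\end{defi}

The last condition says that $f(L)\subset M$, $f(L')\subset M'$, and that the induced maps $\bar f$ on the two residue spaces are injective.

\begin{lemma}\label{witt}
Let $(L,L')$ and $(M,M^\vee)$ be pairs over $\Z_p$.

(1) Any embeddings of the two residue spaces of $(L,L')$ in the corresponding residue spaces of $(M,M^\vee)$ are induced by an embedding of pairs.

(2) Let $f_1,f_2$ be embeddings of pairs. There exists $\gamma\in O(M/pM^\vee)\times O(M^\vee/M)$ with $\gamma\bar f_1=\bar f_2$, and each such $\gamma$ lifts to some $g\in O(M)$ with $gf_1=f_2$.

(3) Let $(L,L')$ be embedded in $(M,M^\vee)$, and put $K=L^\perp\cap M$, $K'=L^\perp\cap M^\vee$. The residue spaces of $(K,K')$ are the orthogonal complements of those of $(L,L')$. The group $G$ of isometries of $M$ fixing $L$ pointwise, viewed inside $O(K\otimes\Q_p)$, is $\tO(K)\cdot\tO(K'(p))$.
\end{lemma}
\begin{proof}
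Let $B=\Z_p\oplus\Z_p\varpi$ with $\varpi^2=p$, a ring graded by $\Z/2\Z$. Then $\tilde L=L\oplus\varpi L'$ is a graded free $B$-module on which $q$ takes values in $B$. Its reduction modulo $\varpi$ is the orthogonal sum of the two residue spaces. Embeddings of pairs are the graded isometric $B$-linear maps which are injective modulo $\varpi$. The module $\tilde M=M\oplus\varpi M^\vee$ is unimodular.

We use the following form of Hensel's lemma. Let $a_1,\dots,a_n$ be a homogeneous basis of $\tilde L$ or of $\tilde M$. Let $v_1,\dots,v_n\in\tilde M$ be homogeneous of the same degrees and independent modulo $\varpi$. Assume that the errors
$$c_{jj}=q(v_j)-q(a_j),\qquad c_{ij}=v_i\cdot v_j-a_i\cdot a_j\quad(i<j)$$
are divisible by $\varpi^k$, with $k\geq1$. By unimodularity there are homogeneous $v_i^*$ with $v_i^*\cdot v_j=\delta_{ij}$. Replace $v_j$ by $v_j-\sum_{i\leq j}c_{ij}v_i^*$. This preserves the degrees, and the new errors are divisible by $\varpi^{2k}$. Iterating, we obtain a graded isometric map with the same reduction as $a_j\mapsto v_j$. If $c_{ij}=0$ for $i\leq j\leq m$, the vectors $v_1,\dots,v_m$ are never changed.

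For (1), start with a basis of $\tilde L$ and lifts of its prescribed images.

In (2), $\gamma$ exists by Witt's theorem. Let $a_1,\dots,a_m$ and $v_1,\dots,v_m$ be the images under $f_1$ and $f_2$ of a homogeneous basis of $\tilde L$. Complete the $a_j$ to a homogeneous basis of $\tilde M$, and for $j>m$ let $v_j$ lift $\gamma(\bar a_j)$. The degree zero part of the resulting isometry is $g$.

In (3), $\tilde K$ is the complement of the direct summand $\tilde L$ of the unimodular module $\tilde M$. Forming this complement commutes with reduction, which proves the first claim.

The projection of $M^\vee$ to $K\otimes\Q_p$ is $K^\vee$. Hence $\tO(K)$ is the subgroup of $G$ acting trivially on $M^\vee/M$. The same statement for $M^\vee(p)$ shows that $\tO(K'(p))$ is the subgroup of $G$ acting trivially on $M/pM^\vee$. If $g\in G$ reduces to $(\gamma_0,\gamma_1)$, then by (2) the element $(\gamma_0,1)$ lifts to some $g_0\in G$. We have $g_0\in\tO(K)$ and $g_0^{-1}g\in\tO(K'(p))$.
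\end{proof}

Let $\Gamma_p=\{\pm1\}\times\Q_p^*/\Q_p^{*2}$, and let $\Gamma_p^0$ be the subgroup in which the second entry is a unit. Let $\sigma$ be the homomorphism (determinant, spinor norm) with values in $\Gamma_p$. It is normalized by $\sigma(\tau_x)=(-1,q(x))$, where $\tau_x$ is the reflection in $x$. The groups in the next lemma are computed case by case in \cite{MM}; a uniform description suits us better.

\begin{lemma}\label{spinor}
Let $L$ be an even $\Z_p$-lattice. The group $\sigma(\tO(L))$ is generated by those elements
$$(-1,q(x)),\qquad(1,\ 1+x\cdot y+q(x)q(y))\qquad(x,y\in L)$$
whose second entry is a unit.
\end{lemma}
\begin{proof}
If $q(x)$ is a unit then $\tau_x\in\tO(L)$. The element $1+xy$ of the Clifford algebra has norm $\nu=1+x\cdot y+q(x)q(y)$. If $\nu$ is a unit, conjugation by $1+xy$ is the isometry
$$E_{x,y}(v)=v+\frac{(1+x\cdot y)(y\cdot v)-q(y)(x\cdot v)}{\nu}\,x-\frac{x\cdot v+q(x)(y\cdot v)}{\nu}\,y.$$
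So $E_{x,y}\in\tO(L)$ and $\sigma(E_{x,y})=(1,\nu)$. This proves one inclusion.

Suppose that $w_p(L)>0$. Then $L$ contains $U\otimes\Z_p$, and the listed elements generate $\Gamma_p^0$. Embed $L$ in some $U^n\otimes\Z_p$. An element of $\tO(L)$ extends to this lattice by the identity on $L^\perp$. The Clifford algebra of $U^n\otimes\Z_p$ is a matrix algebra over $\Z_p$, so its automorphisms are conjugations by units. Thus $\sigma(\tO(L))\subset\Gamma_p^0$.

Suppose that $w_p(L)=0$. We show that the above $\tau_x$ and $E_{x,y}$ generate $\tO(L)$. Let $(y_i)$ be a basis of $L$ and $(e_i)$ the dual basis. Let $g\in\tO(L)$ fix $e_1,\dots,e_{i-1}$. Then $z=ge_i-e_i$ lies in $L$, is orthogonal to $e_1,\dots,e_{i-1}$, and satisfies $z\cdot e_i=-q(z)$. If $q(z)$ is a unit, $\tau_z$ agrees with $g$ on $e_1,\dots,e_i$. Otherwise $z\cdot L\subset p\Z_p$, because $w_p(L)=0$. Then $E_{z,y_i}$ is defined, and the formula shows that it agrees with $g$ on $e_1,\dots,e_i$. We conclude by induction on $i$.
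\end{proof}

For the rest of the section fix a prime $\ell$ and an even lattice $M$, unique in its genus, such that $M^\vee(\ell)$ is even. Let $T$ be an even lattice of smaller rank such that $T\otimes\mathbb R$ embeds in $M\otimes\mathbb R$. Put
$$R_\ell(T)=\{x\in A_T:\ \ell x=0,\ \ell q(x)\in\Z\},$$
with the form $\ell q\bmod\ell$; thus $R_2=R$. Multiplication by $\ell$ identifies $R_\ell(T)$ with the set of zeros of $q$ in the radical of $T/\ell T$. For a subspace $V\subset R_\ell(T)$ with preimage $T_V\subset T^\vee$ we therefore have
\begin{equation}\label{drop}
h(T/\ell T_V)=h(T/\ell T)-\dim V.
\end{equation}

\begin{defi}
The {\rm type} of a primitive embedding $T\subset M$ is the subspace $V=(T_\Q\cap M^\vee)/T$ of $R_\ell(T)$. A subspace $V\subset R_\ell(T)$ is {\rm admissible} if $V$ embeds in $(M^\vee/M,\ell q)$, the space $T/\ell T_V$ embeds in $M/\ell M^\vee$, and $T/pT$ embeds in $M/pM$ for all $p\neq\ell$.
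\end{defi}

Given a primitive embedding, put $K=T^\perp\cap M$ and $K'=T^\perp\cap M^\vee$. Let $G_p\subset O(K\otimes\Q_p)$ be the group of isometries of $M_p$ fixing $T$ pointwise, and let $\A$ be the ring of finite adeles. Lemma \ref{witt} applies to $(T_p,(T_V)_p)$ and $(M_p,M_p^\vee)$ at every prime; for $p\neq\ell$ the two lattices of each pair coincide. It shows that the pairs $(K_p,K'_p)$ depend only on $T$ and $V$, and it constructs them from these data. It also gives, for all $p$,
\begin{equation}\label{product}
G_p=\tO(K_p)\cdot\tO(K'_p(\ell)).
\end{equation}

\begin{prop}\label{global}
A primitive embedding $T\to M$ of type $V$ exists if and only if $V$ is admissible. The $O(M)$-orbits of such embeddings then correspond bijectively to the elements of
$$\mathcal E_V=O(K_\Q)\backslash O(K_\A)/\textstyle\prod_pG_p.$$
\end{prop}
\begin{proof}
Necessity follows by passing to the residue spaces. If $V$ is admissible, Lemma \ref{witt}(1) gives an embedding of pairs $f_p$ for each $p$. By the Hasse--Minkowski theorem \cite[66:3]{OM} there is an isometric map $f:T_\Q\to M_\Q$. For almost all $p$ we may take $f_p=f$. By Witt's theorem $f=g_pf_p$ with $g_p\in O(M\otimes\Q_p)$, and $g_p=1$ for almost all $p$. The lattice with localizations $g_pM_p$ is in the genus of $M$, hence isometric to $M$. The map $f$ embeds $T$ in it primitively with type $V$.

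Now fix one embedding $T\subset M$ of type $V$. Any other is the restriction of some $g\in O(M_\Q)$, and we attach to it the lattice $M^\circ=g^{-1}M$. This identifies the $O(M)$-orbits of embeddings of type $V$ with the $O(K_\Q)$-orbits of lattices $M^\circ\simeq M$ in $M_\Q$ such that
$$T_\Q\cap M^\circ=T,\qquad T_\Q\cap(M^\circ)^\vee=T_V.$$
By Lemma \ref{witt}(2) each such lattice is $aM$ for some $a\in O(K_\A)$. Conversely each $aM$ is such a lattice, because $M$ is unique in its genus. The stabilizer of $M$ is $\prod G_p$.
\end{proof}

We now compute $e(V)=|\mathcal E_V|$. Let $s$ be the number of primes $p$ such that both $q(K)$ and $\ell q(K')$ lie in $p\Z$. Let $\Sigma_p\subset\Gamma_p$ be generated by the following elements, where $(L,a)$ is $(K_p,1)$ or $(K'_p,\ell)$ and $x,y\in L$:
\begin{itemize}
\item $(-1,q(x))$, whenever $aq(x)$ is a unit;
\item $(1,\ 1+a\,x\cdot y+a^2q(x)q(y))$, whenever the second entry is a unit.
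\end{itemize}
This group can be read off from $K$ and $K'(\ell)$ modulo $p$, or modulo $8$ if $p=2$.

\begin{prop}\label{count}
Let $V$ be admissible and let $K$ have signature $(1,k-1)$.

(1) If $k=1$, then $e(V)=\max\{1,2^{s-1}\}$.

(2) Let $k=2$. Let $\co$ be the quadratic order, possibly in $\Q\times\Q$, of discriminant $D=\min\{|\det K|,|\det K'(\ell)|\}$. If neither $q(K)$ nor $\ell q(K')$ lies in $\ell\Z$, let $\cc$ be the quotient of $\Pic(\co)$ by the class of the unique ideal of index $\ell$. Otherwise let $\cc=\Pic(\co)$. If $s>0$, then
$$e(V)=2^{s-1}|\cc|.$$
If $s=0$, one of $K$, $K'(\ell)$ is a primitive binary form of discriminant $D$. With $\kappa$ its class in $\cc$, we have
$$e(V)=\tfrac12\bigl(|\cc|+\#\{c\in\cc:\ c^2=\kappa\}\bigr).$$

(3) If $k\geq3$, then $\sigma$ identifies $\mathcal E_V$ with the cokernel of the diagonal map
$$\{\pm1\}\times\langle-1,\ell\rangle\longrightarrow\Gamma_\ell/\Sigma_\ell\times\prod_{p\neq\ell}\Gamma_p^0/\Sigma_p .$$
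The factors with $p\neq\ell$ and $w_p(K)>0$ are trivial, so this is a finite elementary abelian $2$-group.
\end{prop}
\begin{proof}
By \eqref{product} and Lemma \ref{spinor} we have $\sigma(G_p)=\Sigma_p$. In particular $G_p\subset SO(K\otimes\Q_p)$ exactly for the $s$ primes above. This proves (1), where $O(K_\A)=\prod_p\{\pm1\}$.

(2) Let $F$ be the even Clifford algebra of $K_\Q$. Conjugation identifies $SO(K\otimes\Q_p)$ with $F_p^*/\Q_p^*$, and likewise over $\Q$. The even Clifford algebra $\co_K$ of $K$ is the order of discriminant $|\det K|$ in $F$, and $K\co_K=K$.

We claim that $\tO(K_p)\cap SO$ is the image of $\co_{K,p}^*$. For $v\in K_p^\vee$ and $x,y\in K_p$ we have $xyv-vxy=(y\cdot v)x-(x\cdot v)y\in K_p$. So $uvu^{-1}-v=(uv-vu)u^{-1}\in K_p$ for every $u\in\co_{K,p}^*$. The other inclusion is clear if $K_p\simeq U\otimes\Z_p$. Otherwise $w_p(K)=0$, and it follows from the generators found in the proof of Lemma \ref{spinor}.

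The same holds for $K'(\ell)$. The discriminants of the two orders differ by a factor $1$ or $\ell^2$, so one order contains the other, and the larger is $\co$. By \eqref{product}, the group $G_p^+=G_p\cap SO$ is the image of $\co_p^*$, with one exception. The exception occurs when $p=\ell$ and there are $x\in K$, $y\in K'$ with $q(x)$ and $\ell q(y)$ prime to $\ell$; then we must adjoin $\tau_x\tau_y$. In that case $K\neq K'\neq\ell^{-1}K$, so the two orders coincide and $\ell$ divides $D$. The element $\ell xy\in\co_\ell$ represents $\tau_x\tau_y$, and its norm is $\ell$ times a unit. So it generates the unique ideal of index $\ell$. In all cases
$$SO(K_\Q)\backslash SO(K_\A)/\textstyle\prod G_p^+=\cc.$$

If $s>0$, the determinants at the $s$ primes map $\mathcal E_V$ onto $\{\pm1\}^s/\{\pm1\}$. Every fibre is a copy of $\cc$, because reflections act on $SO$ by inversion and so normalize each $G_p^+$.

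If $s=0$, one of the two forms is primitive. Say it is $K$; the other case is the same after rescaling. Then $K'\neq\ell^{-1}K$, so $\co=\co_K$. Choose $x\in K$ with $q(x)\neq0$. Choose $x_p\in K_p$ with $q(x_p)$ a unit and $x_p=x$ for almost all $p$. Every double coset meets $SO(K_\A)$, and $\mathcal E_V$ is the quotient of $\cc$ by the involution
$$c\longmapsto\tau_x\,c\,(\tau_{x_p})_p=c^{-1}(xx_p)_p.$$
As $K_p=x_p\co_p$, the idele $(xx_p)_p$ generates the fractional ideal $xK$, whose class is $\kappa$. Counting the orbits of the involution gives the formula.

(3) The space $K_\Q$ is indefinite of dimension at least three. So $\sigma$ maps $O(K\otimes\Q_p)$ onto $\Gamma_p$ and $O(K_\Q)$ onto $\Gamma_\Q=\{\pm1\}\times\Q^*/\Q^{*2}$, and the kernel of $\sigma$ on $O(K_\Q)$ is dense in its kernel on $O(K_\A)$ \cite[91:6, 101:8, 104:4]{OM}. Hence $\sigma$ identifies $\mathcal E_V$ with the quotient of the restricted product of the $\Gamma_p$ by $\Gamma_\Q\prod\Sigma_p$. An element of $\Gamma_\Q$ moves any given class into $\Gamma_\ell\times\prod_{p\neq\ell}\Gamma_p^0$, and it is unique up to $\{\pm1\}\times\langle-1,\ell\rangle$.
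\end{proof}

\section{Even sets and Nikulin involutions in every Picard number}\label{results}

\begin{prop}\label{existence}
Let $X$ be a K3 surface over an algebraically closed field, and put $S=NS(X)$, $R=R(S)$. Then $X$ has an even set if and only if $\rho\geq9$ and
$$w_p(S)\geq4\ \text{ for all odd primes } p,\qquad w_2(S)\geq\max\{1,\ 7-\dim R,\ 4-w(R)\}.$$
\end{prop}
\begin{proof}
The condition $\rho\geq9$ is necessary by the Hodge index theorem, so we assume it. Embed $S$ primitively in $\Lambda_n$ for some large $n$, and let $T=S^\perp$. By Lemmas \ref{weyl} and \ref{complement}, $X$ has an even set exactly when $T$ embeds primitively in $M_n$. The two signatures are $(n-1,n+17-\rho)$ and $(n,n+8)$, so Proposition \ref{global} applies with $\ell=2$.

The gluing of $S$ and $T$ identifies $R(T)$ with $R$. The spaces $S/pS$ and $T/pT$ are orthogonal complements in $\Lambda_n/p\Lambda_n\simeq H^{n+8}$. So Lemma \ref{finite} gives
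\begin{equation}\label{dual}
h(T/pT)=n+8-w_p(S).
\end{equation}
By (F4) we have $M_n/pM_n\simeq H^{n+4}$ for odd $p$, $M_n/2M_n^\vee\simeq H^{n+1}$ and $M_n^\vee/M_n\simeq H^3$. By Lemma \ref{finite}, \eqref{drop} and \eqref{dual}, a subspace $V\subset R$ is admissible if and only if $w_p(S)\geq4$ for all odd $p$ and
\begin{equation}\label{adm}
7-w_2(S)\leq\dim V\leq3+w(V).
\end{equation}

The second inequality says that $V$ embeds in $H^3$, and it implies
$$\dim V\leq\min\{6,\ \dim R,\ 3+w(R)\}.$$
This bound is attained: put $j=\min\{3,w(R)\}$ and take any $V\supset H^j$ of dimension $\min\{\dim R,3+j\}$. So \eqref{adm} has a solution exactly when $7-w_2(S)$ does not exceed the bound.
\end{proof}

\begin{cor}
A supersingular K3 surface of Artin invariant $\sigma_0$ in characteristic $p$ has an even set if and only if $\sigma_0\leq6$ for odd $p$, and $\sigma_0\leq9$ for $p=2$ (for the latter case compare \cite{KKS}).
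\end{cor}
\begin{proof}
The lattice $S$ has rank $22$ and determinant $-p^{2\sigma_0}$, so $w_{p'}(S)=11$ for $p'\neq p$. By \cite{RS} the spaces $S/pS^\vee$ and $R_p(S)=A_S$ are non-degenerate and not hyperbolic, of dimensions $22-2\sigma_0$ and $2\sigma_0$. So $w_p(S)=10-\sigma_0$, and $w(R)=\sigma_0-1$ if $p=2$. Now apply Proposition \ref{existence}.
\end{proof}

We return to complex surfaces, with $n=3$ and $M=M_3$. The \emph{type} of an even set $\cn$ is the type of the embedding $T\subset P(\cn)^\perp\simeq M$. Here $K$ is the orthogonal complement of $\cn$ in $S$. Since $H^2(X,\Z)$ is glued from $M$ and $P(\cn)$, the lattice $K'$ is the orthogonal projection of $S$ to $K_\Q$. By Lemma \ref{witt}(3),
\begin{equation}\label{index}
[S:K\oplus P(\cn)]=[K':K]=2^{6-\dim V}.
\end{equation}

\begin{lemma}\label{partner}
Let $Y$, $Y'$ be K3 surfaces, and assume that $Y$ has a Nikulin involution. Up to sign, each Hodge isometry $T_Y\to T_{Y'}$ of transcendental lattices is induced by an isomorphism.
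\end{lemma}
\begin{proof}
The lattice $NS(Y)$ contains $E_8(-2)$. So for odd $p$ the $p$-part of its discriminant group has length at most $\rho-8$. If the $2$-part has length $\rho$, then $NS(Y)(\frac12)$ is integral and contains the unimodular lattice $E_8(-1)$. In that case $E_8(-2)$ is an orthogonal summand of $NS(Y)$, and its discriminant form is that of $U(2)^4$. Thus (F1) applies, and the isometry extends to $H^2(Y,\Z)$. We conclude by (F2).
\end{proof}

\begin{prop}\label{main}
Let $X$ be a K3 surface with $\rho\geq9$ and $w_p(S)\geq4$ for all odd $p$.

(1) A subspace $V\subset R$ is the type of an even set if and only if it satisfies \eqref{adm}.

(2) The even sets of type $V$ form exactly $e(V)$ orbits under $\Aut^\pm(X)$, where $e(V)$ is given by Proposition \ref{count} with $\ell=2$ and $k=\rho-8$.

(3) The double cover defined by an even set of type $V$ is the unique K3 surface $Y_V$ whose transcendental lattice is Hodge isometric to $T_V(2)$. The $Y_V$ are all the K3 surfaces with a rational map of degree two to $X$.
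\end{prop}
\begin{proof}
We have seen that \eqref{adm} expresses admissibility. So (1) and (2) follow from Propositions \ref{torelli}, \ref{global} and \ref{count}. By (F3) the cover has transcendental lattice $(T_\Q\cap M^\vee)(2)=T_V(2)$, and every map of degree two comes from an even set. Uniqueness is Lemma \ref{partner}.
\end{proof}

\noindent\textbf{Remark.} The orbits under the whole of $\Aut(X)$ are obtained as follows. The Hodge isometries of $T$ form a finite cyclic group \cite[Chapter 3]{Hu}, which permutes the types. Take one type $V$ in each orbit, and let $c$ generate its stabilizer. By Lemma \ref{witt}(2), $c$ extends to an isometry $c\oplus u_p$ of $M_p$, with $u_p=1$ for almost all $p$. Put $u=(u_p)$. In the proof of Proposition \ref{global}, composing an embedding with $c$ replaces the lattice $aM$ by $(c^{-1}\oplus1)aM=auM$. So by Proposition \ref{torelli}(2) one has to divide $\mathcal E_V$ by right multiplication by $u$. For $\rho\geq11$ this amounts to dividing the cokernel of Proposition \ref{count}(3) by the single element $\sigma(u)$.

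\medskip
The same method classifies the Nikulin involutions of a given surface. For $2$-elementary N\'eron--Severi lattices their existence is decided in \cite{GS2}.

\begin{prop}\label{involutions}
Let $Y$ be a K3 surface with $\rho\geq9$, and put $S=NS(Y)$, $R=R(S)$. Then $Y$ has a Nikulin involution if and only if
$$w_p(S)\geq4\ \text{ for all odd primes } p,\qquad w_2(S)\geq\max\{8-\dim R,\ 4-w(R)\}.$$
In that case the number of Nikulin involutions up to conjugation by $\Aut^\pm(Y)$ is $\sum e(V)$. The sum is over the $V\subset R$ with $8-w_2(S)\leq\dim V\leq4+w(V)$, and $e(V)$ refers to embeddings of $T_Y$ in $U^3\oplus E_8(-2)$.
\end{prop}
\begin{proof}
An involution $\iota$ gives an embedding $T_Y\subset H^2(Y,\Z)^\iota\simeq M^\vee(2)$. We show that this induces a bijection from conjugacy classes to orbits of primitive embeddings.

A primitive embedding defines a Hodge structure on $M\subset\Lambda_3$. By the surjectivity of the period map and Lemma \ref{weyl}, this is the Hodge structure of the complement of an even set on some K3 surface. Lemma \ref{partner} identifies the corresponding double cover with $Y$, compatibly with the embeddings up to sign. This gives surjectivity.

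Suppose that two involutions give the same orbit. Then some isometry between their invariant lattices is the identity on $T_Y$. By (F3) and Proposition \ref{torelli}(1) we get an isomorphism between the resolved quotients which respects the even sets. It lifts to an element of $\Aut^\pm(Y)$ conjugating the two involutions.

The two residue spaces of $M^\vee(2)$ at the prime $2$ are those of $M$, interchanged. So \eqref{adm} is replaced by $8-w_2(S)\leq\dim V\leq4+w(V)$. The largest dimension allowed by the second inequality is $\min\{8,\dim R,4+w(R)\}$. We conclude by Proposition \ref{global}.
\end{proof}

\begin{cor}\label{large}
Every K3 surface with $\rho\geq15$ has an even set, and so is birational to the quotient of a K3 surface by a Nikulin involution. Every K3 surface with $\rho\geq17$ has a Nikulin involution. Both bounds are sharp.
\end{cor}
\begin{proof}
By \eqref{dual} with $n=3$ we have $w_p(S)\geq11-\rk T=\rho-11$ for all $p$. An anisotropic space over $\F_2$ has dimension at most two, so $2w_2(S)+\dim R\geq\rho-2$. Hence $w_2(S)+\dim R$ is at least $7$ for $\rho\geq15$, and at least $8$ for $\rho\geq17$. Propositions \ref{existence} and \ref{involutions} now apply.

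The lattices $U\oplus E_8(-1)\oplus A_4(-1)$ and $U\oplus E_8(-1)\oplus E_6(-1)$ are N\'eron--Severi lattices of K3 surfaces with $\rho=14$ and $\rho=16$. Both have $R=0$, and $w_2$ is $6$ and $7$ respectively. So the first surface has no even set, and the second has no Nikulin involution.
\end{proof}

\section{The number of even sets}\label{cases}

We write $\omega(m)$ for the number of primes dividing $m$, and $f(m)=\max\{1,2^{\omega(m)-1}\}$.

\subsection{The case of $\rho=9$}
Here $K=\langle2d\rangle$, and $K'$ is $K$ or $\frac12K$. By \eqref{index} we have $\dim V=6$ or $5$. These two possibilities are the lattices $\cl_{2d}$ and $\cl'_{2d}$ of \cite{GS1}.

\begin{prop}
Let $X$ have an even set and $\rho=9$. The number of even sets of $X$ up to automorphisms is
$$\begin{array}{c|c|c|c}
\cl_{2d},\ d\text{ odd}&\cl_{2d},\ d\equiv2\bmod4&\cl_{2d},\ d\equiv0\bmod4&\cl'_{2d}\\ \hline
f(d)&36f(d)&64f(d)&f(d/2).
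\end{array}$$
\end{prop}
\begin{proof}
For $S=\cl_{2d}$ we have $w_2(S)=1$, so the types are the subspaces $V\simeq H^3$ of $R$. By \eqref{index} each has $K=K'=\langle2d\rangle$, so $e(V)=f(d)$. If $d$ is odd then $R=H^3$, and there is one type. If $d$ is even then $R=H^3\oplus\F_2z$, where $z$ spans the radical and the form takes the value $d/2$ on $z$. The complements of $z$ are the graphs of the $64$ linear forms $\lambda$ on $H^3$. They carry the forms $q_0+\frac d2\lambda$, where $q_0$ is the form of $H^3$. All of them are hyperbolic if $d/2$ is even. If $d/2$ is odd and $\lambda$ is the product with $v$, the Arf invariant is $q_0(v)$, so $36$ of them are hyperbolic.

For $S=\cl'_{2d}$ there is a type of dimension five, so $\dim R\geq5$ and $w_2(S)\geq2$. As $2w_2(S)+\dim R\leq9$, both are equalities, and $R$ is the only type. It has $K=\langle2d\rangle$ and $K'(2)=\langle d\rangle$, so $s=\omega(d/2)$.
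\end{proof}

\subsection{The case of $\rho=10$, $NS(X)=U\oplus N$}
Here $w_2(S)=2$ and $R=H^3$. The types are $R$ and its $63$ hyperplanes. By \eqref{index} they have $D=1$ and $D=4$ respectively. In both cases $\cc$ is trivial and $s\leq1$, so $e(V)=1$. Thus there are $64$ even sets modulo $\Aut^\pm(X)$. For comparison, on the general such surface the components of the eight fibres of type $I_2$ contain $128$ even sets, exchanged in pairs by the translation by the $2$-torsion section.

\subsection{The case of $\rho\geq16$}

\begin{prop}\label{sixteen}
Let $\rho\geq11$ and $w_p(S)\geq5$ for all odd $p$. If $V$ satisfies \eqref{adm} and one of the two inequalities is strict, then $e(V)=1$. In particular, for $\rho\geq16$ the even sets modulo $\Aut(X)$ correspond bijectively to the solutions $V$ of \eqref{adm} modulo the Hodge isometries of $T$.
\end{prop}
\begin{proof}
By Lemmas \ref{witt}(3) and \ref{finite} we have $w_p(K)=w_p(S)-4$ for odd $p$, and
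$$w(K/2K')=\dim V-7+w_2(S),\qquad w(K'/K)=3+w(V)-\dim V.$$
So the odd primes do not contribute in Proposition \ref{count}(3), and one of $K$, $K'(2)$ has $w_2>0$. Hence $\Sigma_2$ contains $\{1\}\times\Z_2^*$ and an element of determinant $-1$. So $(1,2)$ generates $\Gamma_2/\Sigma_2$, and the cokernel is trivial.

For $\rho\geq16$ we have $w_p(S)\geq5$ for all $p$. The two ends of \eqref{adm} are then different, so one inequality is always strict.
\end{proof}

For $\rho\geq19$ every subspace of $R$ is a type. For the Kummer surface of a general Jacobian we have $T=U(2)^2\oplus\langle-4\rangle$, so $w_2(S)=6$ and $R$ is a five dimensional subspace of $H^3$. The types are the $373$ non-zero subspaces of $R$. So this surface has exactly $373$ even sets up to automorphisms, one for each of the covers listed in \cite{Me}.

\subsection{The case of $\rho=15$, $T=T_0(m)$}
This example shows that the bound $16$ in Proposition \ref{sixteen} cannot be lowered. Let $T_0=U^2\oplus\langle-2\rangle^3$ and let $m$ be a positive multiple of $16$. Surfaces with $T=T_0(m)$ exist by \cite[Corollary 2.10]{Mo}. We have $w_2(S)=4$, and $R$ is $\F_2^7$ with the zero form. So the types are its $11811$ subspaces of dimension three.

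For $p\nmid m$ we have $w_p(K)>0$. For an odd $p$ dividing $m$, the subspace $T/pT$ of $H^7$ is its own complement, so $q(K)\subset p\Z$. At $p=2$, in the notation of Lemma \ref{witt}, $q$ vanishes modulo $8$ on the summand $\tilde T$, which has half the rank of $\tilde M$. So $\tilde K\equiv\tilde T$ modulo $8$, and $q(K)$, $2q(K')$ lie in $8\Z$. Thus $\Sigma_p$ is trivial for all $p$ dividing $m$, and $e(V)=16\cdot4^{\omega(m)-1}/8$. The surface has exactly $11811\cdot2^{2\omega(m)-1}$ even sets up to automorphisms.

\section{Covers of degree three, five and seven}\label{odd}

Let $\ell\in\{3,5,7\}$ and $n=24/(\ell+1)$. Let $N_{(\ell)}$ be the overlattice of $A_{\ell-1}(-1)^n$ defined by the glue vector $c\in\F_\ell^n$ in the table below. We call \emph{$\ell$-set} a set of $(-2)$-curves which is a basis of the roots of a primitive sublattice of $S$ isometric to $N_{(\ell)}$. By \cite[Sections 6, 7]{N2} and \cite[Theorem 5.2 and its proof]{G1}, the $\ell$-sets are exactly the exceptional configurations of the resolutions $X\to Y/G$, where $Y$ is a K3 surface and $G$ is symplectic of order $\ell$. In the table, $H^-$ denotes the anisotropic plane.
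$$\begin{array}{c|c|c|c|c}
\ell&c&M&M/\ell M^\vee&M^\vee/M\\ \hline
3&(1,1,1,1,1,1)&U^2\oplus U(3)\oplus A_2(-1)^2&H^2\oplus H^-&H\oplus H^-\\
5&(1,1,2,2)&U^2\oplus U(5)&H^2&H\\
7&(1,2,3)&U\oplus\left(\begin{smallmatrix}2&1\\1&4\end{smallmatrix}\right)&H\oplus(\F_7,x^2)&(\F_7,x^2)
\end{array}$$

\begin{prop}
Let $X$ be a K3 surface with $\rho>n(\ell-1)$, and let $M$ be as in the table. Then $X$ has an $\ell$-set if and only if $R_\ell(T)$ has an admissible subspace. Each admissible $V$ is the type of exactly $e(V)$ orbits of $\ell$-sets under $\Aut^\pm(X)$. The corresponding cover has transcendental lattice $T_V(\ell)$.
\end{prop}
\begin{proof}
We verify the properties of $N$ that were used in Section \ref{sets}.

Each non-zero multiple of $c$ defines a coset whose vectors have square at most $-4$. So the roots of $N_{(\ell)}$ are those of $A_{\ell-1}(-1)^n$.

The discriminant group of $N_{(\ell)}$ is $c^\perp/\langle c\rangle$, and $O(N_{(\ell)})$ maps onto its orthogonal group, as we now check.
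\begin{itemize}
\item For $\ell=3$, the permutations of the coordinates and $-1$ give a faithful action of a group of order $1440$. We have $|O_4^+(\F_3)|=1152$ and $|O_4^-(\F_3)|=1440$, so the form is $H\oplus H^-$ and the map is onto.
\item For $\ell=5$, the form is hyperbolic. Its eight isometries are the signed permutations of $(1,-1,0,0)$ and $(0,0,1,-1)$. They are generated by the transpositions $(12)$, $(34)$ and by $(x_1,x_2,x_3,x_4)\mapsto(x_3,x_4,-x_1,-x_2)$.
\item For $\ell=7$, the orthogonal group is $\{\pm1\}$.
\end{itemize}
The complement of $N_{(\ell)}$ in $\Lambda_3$ has the signature and discriminant form of $M$ (for $\ell=7$ by Milgram's formula), so it is isometric to $M$ by (F1). The proof of Lemma \ref{complement} carries over for $\Lambda_3$, since $\rho\geq13$ and $A_S$ has length at most $22-\rho$.

In Lemma \ref{weyl} we only have to reconsider the curve $C$. Together with the $\ell$-set it forms an $ADE$ diagram, so it meets each chain at most once. It cannot meet exactly one chain, since its product with the glue vector is an integer and no entry of $c$ vanishes. Suppose that removing a vertex from a connected $ADE$ diagram leaves two or more copies of $A_{\ell-1}$ and nothing else. Then the diagram is $A_{2\ell-1}$ and the vertex is the middle one. So the longest element again sends $C$ to $-C$ and preserves $P$. The rest of that proof is unchanged, because the inverse of a Cartan matrix has non-negative entries.

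Hence Proposition \ref{torelli} holds for $\ell$-sets, and Propositions \ref{global} and \ref{count} give the first two assertions.

For the last one, note that the push forward of $H^2(Y,\Z)$ lies in $M$. By the projection formula the pull back embeds $M^\vee(\ell)$ in $H^2(Y,\Z)^G$. Both lattices have rank $2n-2$ and discriminant $\ell^n$ \cite[Lemma 10.2]{N2}. So they coincide, and $T_Y=T_V(\ell)$.
\end{proof}

\begin{cor}
For $\ell=3$ and $\ell=5$, every K3 surface with $\rho\geq19$ is birational to the quotient of a K3 surface by a symplectic automorphism of order $\ell$. This fails for $\rho=18$.
\end{cor}
\begin{proof}
Let $\rk T\leq3$. For $p\neq\ell$ the space $M/pM$ contains $H^3$, and so it contains $T/pT$. If $R_\ell(T)=0$, then $T/\ell T$ is non-degenerate and embeds in $H^2$, so $V=0$ is admissible. Otherwise any line $V$ is admissible, since $V$ embeds in $H$ and $\dim T/\ell T_V\leq2$.

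Now let $T=T_0(\ell^2)$ with $T_0$ even of signature $(2,2)$; it is a transcendental lattice by \cite[Corollary 2.10]{Mo}. For every $V$, the spaces $T/\ell T_V$ and $V$ are totally singular and their dimensions add up to four. The Witt indices of $M/\ell M^\vee$ and $M^\vee/M$ are two and one, so no $V$ is admissible.
\end{proof}

\end{document}
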